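\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The reverse entropy power inequality by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bobkov--Madiman reverse entropy power
inequality for log-concave measures, with an explicit constant. It rests on
the first two derivatives of entropy along the heat flow, and uses no
$M$-ellipsoids, isotropic constants or optimal transport.
\end{abstract}

\section{Introduction}

A random vector $X$ in $\R^n$ with density $f$ has entropy
$h(X)=-\int f\log f$ and entropy power $\calN(X)=e^{2h(X)/n}$. Linear maps of
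determinant one preserve both. This note proves the main theorem of Bobkov and
Madiman \cite{BM11} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be independent random vectors in $\R^n$, each with a
log-concave density. There are linear maps $u_1,u_2$ of determinant one such
that $\widetilde X=u_1(X)$ and $\widetilde Y=u_2(Y)$ satisfy
\[
\calN(\widetilde X+\widetilde Y)\le C\max\{\calN(X),\calN(Y)\}
\le C\,\big(\calN(X)+\calN(Y)\big),\qquad C=(4e)^4 .
\]
The map $u_1$ depends only on the law of $X$, and $u_2$ only on the law of $Y$.
\end{theorem}

Up to the constant, this reverses the Shannon--Stam inequality
$\calN(X+Y)\ge\calN(X)+\calN(Y)$ \cite{Sta59}. The original proof
\cite{BM11,BM12} takes V.~Milman's $M$-ellipsoid theorem \cite{Mil86} as an
input. Giannopoulos, Paouris and Vritsiou \cite{GPV14} later derived that input
from covering estimates and Klartag's convex perturbations, passing through
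the reverse Santal\'o inequality; see also \cite{PP26} for recent work on
$M$-positions. A universal $C$ also follows at once, in isotropic position,
from the slicing theorem of Klartag and Lehec \cite{KL25}. That theorem now has
short proofs: one from the strong thin-shell inequality and stochastic
localization \cite{KL26}, and a direct one by Kipp and E.~Milman \cite{KM26}.
The latter is the simplest earlier route known to us. It uses the Brenier map,
Caffarelli's regularity and contraction theorems, third-derivative estimates
for the Monge--Amp\`ere equation, and the Gaussian Poincar\'e inequality.

These proofs of slicing establish more than Theorem~\ref{thm:main} and yield
smaller constants. The argument below needs much less: calculus, textbook
entropy inequalities, and the fact that convolution preserves log-concavity.
Let $J_t$ be the Fisher information matrix of $X$ after Gaussian noise of
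variance $t$ is added. The eigenvalues of $tJ_t$ lie in $[0,1]$ and increase
with $t$. We choose a position in which they all cross $1/2$ at the same time,
and show that on average the crossing takes a bounded amount of logarithmic
time. De Bruijn's identity turns this into a comparison of $X$ with a Gaussian.
This is done in Section~2, and the theorem is deduced in Section~3.

Several ingredients are borrowed. The comparison of Hessians in
Lemma~\ref{lem:var} is that of Ball and Nguyen \cite{BN12}, who built on
\cite{BBN03}. So is the plan of playing it against an upper bound for the
entropy of a sum of two copies, a bound that goes back to Cover and Zhang
\cite{CZ94}. Closely related estimates are due to Eldan and Mikulincer
\cite{EM20} and Bizeul \cite{Biz21}. Our position is an entropic relative of
Bobkov's maximal Gaussian measure position \cite{Bob11}, and the concluding use
of submodularity \cite{Mad08} follows \cite{BM11}. The step that we believe to
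be new is Theorem~\ref{thm:gauss}. Ball and Nguyen need a spectral gap to
exploit the comparison of Hessians; here the monotonicity of $tJ_t$ and the
choice of position take its place.

\section{Intermediate results}

Throughout, $X$ has a log-concave density $f$ on $\R^n$, and $Z$ is a standard
Gaussian vector independent of everything else. Symmetric matrices are ordered
as quadratic forms, and $|A|^2=\tr A^2$. We use two classical properties of
log-concave densities: they are closed under convolution \cite{Pre73}, and each
satisfies $f(x)\le ae^{-b|x|}$ for some $a,b>0$. In particular, all entropies
and moments below are finite. Recall also that adding an independent vector
does not decrease entropy.

\subsection{Gaussian smoothing}

This subsection collects standard formulas. For a vector $W$ with smooth
density $e^{-V}$, the Fisher information matrix is $J(W)=\E\nabla^2V(W)$.
For $t>0$, let $f_t=e^{-V_t}$ be the density of $X_t=X+\sqrt t\,Z$, and put
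\[
H_t=\nabla^2V_t(X_t),\qquad J_t=\E H_t,\qquad v(t)=\E|H_t-J_t|^2 .
\]

If a pair $(U,W)$ has density $e^{-\Phi(u,w)}$ and $U$ has density
$e^{-\varphi}$, then differentiating $e^{-\varphi(u)}=\int e^{-\Phi(u,w)}dw$
twice under the integral sign gives
\begin{equation}\label{eq:marg}
\nabla^2\varphi(U)=\E[\nabla_u^2\Phi\mid U]-\Cov(\nabla_u\Phi\mid U)
\le\E[\nabla_u^2\Phi\mid U].
\end{equation}
For the pair $(X_t,X)$ we have $\nabla_u^2\Phi=I/t$. Since $V_t$ is convex,
\begin{equation}\label{eq:H}
0\le H_t\le I/t .
\end{equation}

De Bruijn's identity \cite{Sta59} and its second-order companion
(cf.\ \cite{Vil00,BN12}) read
\begin{equation}\label{eq:flow}
\frac{d}{dt}h(X_t)=\frac12\tr J_t,\qquad \frac{d}{dt}J_t=-\E H_t^2 .
\end{equation}
Both come from $\partial_tf_t=\frac12\Delta f_t$. The first derivative equals
$\frac12\int V_t\,\Delta f_t=\frac12\int f_t\,\Delta V_t$. For the second, we
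have $\partial_tV_t=\frac12\Delta V_t-\frac12|\nabla V_t|^2$, so
$Q=\nabla^2V_t$ satisfies
$\partial_tQ=\frac12\Delta Q-\nabla V_t\cdot\nabla Q-Q^2$, and integration by
parts gives
\[
\frac{d}{dt}\int Qf_t=\int(\Delta Q-\nabla V_t\cdot\nabla Q)f_t-\int Q^2f_t
=-\int Q^2f_t .
\]
The first computation works equally for $Z_\Sigma=\Sigma^{1/2}Z$ with $\Sigma$
positive definite. The density $p$ of $X+Z_\Sigma$ satisfies
$\nabla_\Sigma\,p=\frac12\nabla_x^2p$, whence
\begin{equation}\label{eq:matrix}
\nabla_\Sigma\,h(X+Z_\Sigma)=\tfrac12J(X+Z_\Sigma).
\end{equation}

These operations need no regularity of $f$. Locally uniformly in $t$ (or
$\Sigma$), the smoothed density decays exponentially, while its logarithm and
the derivatives of its logarithm grow at most polynomially.\footnote{Jensen's
inequality gives $0\le V_t(x)-\frac n2\log(2\pi t)\le\E|x-X|^2/(2t)$. Hence
$\E[e^{|Z|^2/2}\mid X_t=x]=(2\pi t)^{-n/2}/f_t(x)\le\exp(\E|x-X|^2/(2t))$, so
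the conditional moments of $Z$ grow at most polynomially in $x$. Each ratio
$\partial^\alpha f_t/f_t$ is a linear combination of such moments.}
Finally,
\begin{equation}\label{eq:ends}
\lim_{t\to0}h(X_t)=h(X),\qquad
\lim_{t\to\infty}\big[h(X_t)-h(\sqrt t\,Z)\big]=0 .
\end{equation}
The first limit holds by dominated convergence, since $f_t\to f$ almost
everywhere and $f_t(x)\le a'e^{-b|x|}$ for $t\le1$. In the second, the bracket
lies between $0$ and $\frac12\log\det(I+\Cov(X)/t)$, because Gaussians maximize
entropy for a given covariance.

\subsection{Fluctuations of the Hessian}

Let $X^*$ be an independent copy of $X$, and set
$\delta(X)=h\big(\frac{X+X^*}{\sqrt2}\big)-h(X)$. Then
\begin{equation}\label{eq:delta}
0\le\delta(X)\le\frac n2\log2 .
\end{equation}
The lower bound is the Shannon--Stam inequality. The upper bound \cite{CZ94}
follows from the nonnegativity of relative entropy and the convexity of
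$-\log f$:
\[
h\Big(\frac{X+X^*}{2}\Big)\le-\E\log f\Big(\frac{X+X^*}{2}\Big)\le h(X).
\]
The quantity $\delta(X)$ controls the variance of $H_t$ over all scales
together.

\begin{lemma}\label{lem:var}
We have $\displaystyle\int_0^\infty t\,v(t)\,dt\le4\,\delta(X)\le n\log4$.
\end{lemma}

\begin{proof}
Let $U=(X+X^*)/\sqrt2$, which is log-concave, and let $K_t$ be to $U$ what
$H_t$ is to $X$. With $(X_t^*,H_t^*)$ an independent copy of $(X_t,H_t)$, we
may realize $U_t$ as $(X_t+X_t^*)/\sqrt2$. Apply \eqref{eq:marg} to the pair
$\big(U_t,(X_t-X_t^*)/\sqrt2\big)$, for which
$\Phi(u,w)=V_t(\frac{u+w}{\sqrt2})+V_t(\frac{u-w}{\sqrt2})$. This gives
\[
0\le K_t\le\E\Big[\frac{H_t+H_t^*}{2}\Bigm|U_t\Big].
\]
If $0\le A\le B$, then $|B|^2-|A|^2=\tr[(B-A)(B+A)]\ge0$. So, by Jensen's
inequality and independence,
\[
\E|K_t|^2\le\E\Big|\frac{H_t+H_t^*}{2}\Big|^2=\E|H_t|^2-\frac{v(t)}2 .
\]
By \eqref{eq:flow}, the function $g(t)=h(U_t)-h(X_t)=\delta(X_t)$ therefore
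satisfies
\[
g''(t)=\tfrac12\big(\E|H_t|^2-\E|K_t|^2\big)\ge\tfrac14v(t).
\]
Thus $g$ is convex on $(0,\infty)$. By \eqref{eq:delta} it is nonnegative and
bounded, so $g'\le0$. For $0<\varepsilon<T$ we obtain
\[
\frac14\int_\varepsilon^T(t-\varepsilon)\,v(t)\,dt
\le(T-\varepsilon)g'(T)-g(T)+g(\varepsilon)\le g(\varepsilon).
\]
Let $T\to\infty$ and $\varepsilon\to0$, and use \eqref{eq:ends} and
\eqref{eq:delta}.
\end{proof}

\subsection{A position and a Gaussian comparison}

Say that $X$ is \emph{balanced at time $s>0$} if $sJ_s=\frac12I$. For example,
a Gaussian with covariance $sI$ is balanced at time $s$.

\begin{lemma}\label{lem:pos}
There is a linear map $u$ of determinant one such that $u(X)$ is balanced at
some time.
\end{lemma}

\begin{proof}
On positive definite matrices, consider
\[
\Psi(\Sigma)=h(X+Z_\Sigma)-\tfrac14\log\det\Sigma .
\]
Take orthonormal coordinates in which $\Sigma$ is diagonal, with entries
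$\lambda_i$. In them, $f(x)\le a\prod_ie^{-c|x_i|}$ with $c=b/\sqrt n$.
Convolving one coordinate at a time shows that the density $p$ of $X+Z_\Sigma$
is at most $A\prod_i\min\{1,\lambda_i^{-1/2}\}$, with $A$ independent of
$\Sigma$. Since $h(X+Z_\Sigma)\ge-\log\sup p$,
\[
\Psi(\Sigma)\ge\tfrac14\sum_i|\log\lambda_i|-\log A .
\]
Hence $\Psi$ attains its minimum. At a minimizer, \eqref{eq:matrix} gives
$J(X+Z_\Sigma)=\frac12\Sigma^{-1}$. Put $s=(\det\Sigma)^{1/n}$ and
$u=\sqrt s\,\Sigma^{-1/2}$. Then $\det u=1$, and
$u(X)+\sqrt s\,Z=u(X+Z_\Sigma)$ has Fisher information matrix
$\frac12u^{-1}\Sigma^{-1}u^{-1}=\frac1{2s}I$.
\end{proof}

\begin{theorem}\label{thm:gauss}
If $X$ is balanced at time $s$, then
\begin{equation}\label{eq:gauss}
\big[h(X_s)-h(X)\big]+\big[h(X_s)-h(\sqrt s\,Z)\big]\le n\log(4e).
\end{equation}
Both brackets are nonnegative, so each is at most $n\log(4e)$.
\end{theorem}

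\begin{proof}
Let $M_t=tJ_t$. By \eqref{eq:H} and \eqref{eq:flow},
\[
0\le M_t\le I,\qquad \frac{d}{dt}M_t=\E(H_t-tH_t^2)\ge0 .
\]
Taking traces and using $\E|H_t|^2=|J_t|^2+v(t)$, we get
\[
q(t):=\frac{\tr[M_t(I-M_t)]}{t}=\frac{d}{dt}\tr M_t+t\,v(t).
\]
Since $0\le\tr M_t\le n$, Lemma~\ref{lem:var} shows that
$\int_0^\infty q(t)\,dt\le n+n\log4$.

Now $M_t$ is nondecreasing and $M_s=\frac12I$. So $I-M_t\ge\frac12I$ for
$t\le s$, and $M_t\ge\frac12I$ for $t\ge s$. With \eqref{eq:flow}, this yields
\begin{align*}
q(t)&\ge\frac{\tr M_t}{2t}=\frac{d}{dt}h(X_t) &&\text{for } t\le s,\\
q(t)&\ge\frac{\tr(I-M_t)}{2t}=-\frac{d}{dt}\big[h(X_t)-h(\sqrt t\,Z)\big]
&&\text{for } t\ge s.
\end{align*}
By \eqref{eq:ends}, the integrals of the right-hand sides over $(0,s)$ and
$(s,\infty)$ are the two brackets in \eqref{eq:gauss}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:pos}, choose $u_1$ and $u_2$ so that $\widetilde X$ is
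balanced at a time $s$ and $\widetilde Y$ at a time $t$. By symmetry we may
assume $s\le t$. Put $G=\sqrt s\,Z$. The submodularity inequality of
\cite{Mad08} states that
\[
h(\widetilde X+\widetilde Y+G)-h(\widetilde Y+G)\le h(\widetilde X+G)-h(G).
\]
It is an instance of data processing, since its two sides are the mutual
informations of $\widetilde X$ with $\widetilde X+G+\widetilde Y$ and with
$\widetilde X+G$. Also $h(\widetilde Y+G)\le h(\widetilde Y_t)$, because
$s\le t$. Applying Theorem~\ref{thm:gauss} to both vectors, we conclude that
\begin{align*}
h(\widetilde X+\widetilde Y)\le h(\widetilde X+\widetilde Y+G)
&\le\big[h(\widetilde X_s)-h(\sqrt s\,Z)\big]
+\big[h(\widetilde Y_t)-h(\widetilde Y)\big]+h(Y)\\
&\le2n\log(4e)+h(Y).
\end{align*}
That is, $\calN(\widetilde X+\widetilde Y)\le(4e)^4\,\calN(Y)$. \qed

\medskip
\noindent{\bf Remark 1.}
Using determinants instead of traces improves the constant. We have
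$\frac{d}{dt}M_t=M_t(I-M_t)/t-t\,\E(H_t-J_t)^2$. If $X$ is balanced at time
$s$, it follows that
\begin{align*}
\frac{\tr M_t}{t}&\le-\frac{d}{dt}\log\det(I-M_t)+2t\,v(t)
&&\text{for } t\le s,\\
\frac{\tr(I-M_t)}{t}&\le\frac{d}{dt}\log\det M_t+2t\,v(t)
&&\text{for } t\ge s.
\end{align*}
Each determinant term integrates to at most $n\log2$. So each bracket in
\eqref{eq:gauss} is at most $\frac n2\log2+4\delta(X)\le\frac{5n}2\log2$, and
Theorem~\ref{thm:main} holds with $C=2^{10}$. The sum of the two brackets is at
most $n\log2+4\delta(X)$, with equality when $X$ is Gaussian.

\medskip
\noindent{\bf Remark 2.}
Bobkov and Madiman \cite{BM11} observed that their theorem implies Milman's
reverse Brunn--Minkowski inequality. Since $M$-ellipsoids were not used above,
we obtain an independent proof of that inequality. Let $X$ and $Y$ be uniform
on convex bodies $A$ and $B$, let $p$ be the density of
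$\widetilde X+\widetilde Y$, and let $L=u_1(A)+u_2(B)$. We use a standard
argument of Rogers--Shephard type. By the Brunn--Minkowski inequality,
$p^{1/n}$ is concave on $L$, so $p\ge2^{-n}\sup p$ on a translate of
$\frac12L$. Hence
$\mathrm{vol}(L)\le4^n/\sup p\le4^ne^{h(\widetilde X+\widetilde Y)}$, and
Remark~1 gives
\[
\mathrm{vol}\big(u_1(A)+u_2(B)\big)^{1/n}
\le128\max\big\{\mathrm{vol}(A)^{1/n},\mathrm{vol}(B)^{1/n}\big\}.
\]

\end{document}
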